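\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\UD}{\mathbb{D}}
\newcommand{\UC}{{\partial\UD}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Un}{\mathfrak{U}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\let\ge=\geqslant
\let\le=\leqslant

\title[Uniqueness sets and value regions]{Uniqueness sets and value regions of univalent self-maps of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, up to bounded outer factors, the differences of univalent functions in the unit disk are precisely the functions with finite Dirichlet integral. Hence two distinct univalent functions can coincide on a sequence if and only if it is a zero set of the Dirichlet space, which answers a question of Lappan. We also treat boundary values and angular derivatives, and we estimate, with sharp exponents, value regions under arbitrarily many interpolation conditions.
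\end{abstract}

\maketitle

\section{Introduction}

How much freedom a univalent function in the disk $\UD:=\{z\colon|z|<1\}$ retains once some of its values are prescribed is one of the oldest questions of Geometric Function Theory, see, e.g., \cite{CP,Duren,KS,RothS}. The answer is usually given by a \textsl{value region}. For instance, let $\Un$ be the class of all univalent self-maps of~$\UD$, and for $T>0$ let $\Un(T)$ consist of those $f\in\Un$ which have the Denjoy\,--\,Wolff point at~$1$ and a boundary regular fixed point at~$-1$ with $f'(-1)=e^T$; the definitions are recalled in Section~\ref{S_prelim}. Gumenyuk and Prokhorov~\cite{GP} found the value region of $f\mapsto f(z_0)$ over~$\Un(T)$.

Such results involve finitely many conditions. With infinitely many, one must first decide whether any freedom is left at all. For bounded holomorphic functions this is settled by the Blaschke condition. For the class $\mathcal S$ of univalent functions in~$\UD$ with $f(0)=0$ and $f'(0)=1$, it is a problem of Lappan, recorded as Problem~6.83 in Hayman's collection~\cite{HL}, see also~\cite{Lappan}: \textit{characterize the sequences on which two different functions of~$\mathcal S$ coincide.}

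On the one hand, Overholt~\cite{Overholt} showed that such a sequence is a \textsl{zero set} of the Dirichlet space
$$
\Dir:=\Big\{\varphi(z)=\sum_{n\ge0}a_nz^n\colon \|\varphi\|^2:=\sum_{n\ge0}(n+1)|a_n|^2<+\infty\Big\},
$$
i.e., some $\varphi\in\Dir\setminus\{0\}$ vanishes on it. On the other hand, the obvious pairs $z$ and $z+\varepsilon\varphi(z)$, with $\varphi'$ bounded, can coincide only on sequences whose cluster set on~$\UC$ has measure zero, whereas a zero set of~$\Dir$ may cluster at every point of~$\UC$. To our knowledge, the converse of Overholt's theorem has remained open.

In this paper we prove the converse. It follows from our main result, which identifies differences of univalent functions with Dirichlet functions up to outer factors.

\begin{theorem}\label{TH_main}
The following statements hold.
\begin{itemize}
\item[(i)] For every $\varphi\in\Dir$ there exist a bounded outer function~$q$ and $f,g\in\Un$ such that
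$$f-g=q\varphi.$$
Moreover, $q$ and $g$ can be chosen so that $g(0)=0$, $g$ is starlike, and $g+\lambda q\varphi\in\Un$ for all $\lambda\in\overline\UD$.
\item[(ii)] Conversely, for any two univalent functions $f,g\colon\UD\to\mathbb C$ there exists a bounded outer function~$q$ such that $q\,(f-g)\in\Dir$.
\end{itemize}
\end{theorem}

The substance of the theorem is part~(i); part~(ii) is essentially Overholt's observation. The factor~$q$ in~(i) cannot be omitted, see Remark~\ref{RM_factor}. To state the answer to Lappan's question, denote by
$$
k(z,w):=\sum_{n\ge0}\frac{(z\overline w)^n}{n+1}=\frac1{z\overline w}\log\frac1{1-z\overline w}
$$
the reproducing kernel of~$\Dir$.

\begin{corollary}\label{CR_Lappan}
Let $Z=(z_n)_{n\ge1}$ be a sequence of distinct points of $\UD\setminus\{0\}$, and let $z_0:=0$. The following are equivalent:
\begin{itemize}
\item[(a)] two distinct functions of~$\mathcal S$ coincide on~$Z$;
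\item[(b)] two bounded functions of~$\mathcal S$, one of them starlike, coincide on $Z\cup\{0\}$ and nowhere else;
\item[(c)] two distinct meromorphic functions in~$\UD$ of finite spherical area, e.g., of bounded valence, coincide on~$Z$;
\item[(d)] $Z$ is a zero set of~$\Dir$;
\item[(e)] $\displaystyle\inf_{n\ge1}\;\det\big[k(z_i,z_j)\big]_{i,j=0}^n\Big/\det\big[k(z_i,z_j)\big]_{i,j=1}^n\,>\,0$.
\end{itemize}
\end{corollary}

We can also prescribe boundary data on arbitrary sets. Let $Z\subset\UD$ and $E,F\subset\UC$. We say that two self-maps $f,g$ of~$\UD$ \textsl{agree on} $(Z,E,F)$ if $f=g$ on~$Z$, $f$ and~$g$ have equal angular limits at each point of~$E$, and each $\sigma\in F$ is a regular contact point of both maps, with $f(\sigma)=g(\sigma)$ and $f'(\sigma)=g'(\sigma)$.

\begin{theorem}\label{TH_boundary}
For any sets $Z\subset\UD$, $E,F\subset\UC$ and any $T>0$, the following are equivalent:
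\begin{itemize}
\item[(a)] two distinct elements of~$\Un$ agree on $(Z,E,F)$;
\item[(b)] two distinct elements of~$\Un(T)$ agree on $(Z,E,F)$;
\item[(c)] some $\varphi\in\Dir\setminus\{0\}$ vanishes on~$Z$, has angular limit~$0$ at each point of~$E$, and satisfies $\varphi(z)/(z-\sigma)\in H^2$ for each $\sigma\in F$.
\end{itemize}
\end{theorem}

For interior conditions there is a quantitative version. After a change of variable we may evaluate at the origin. Given $Z\subset\UD$ and $g\in\Un$, define
\begin{gather*}
\mathcal V(Z,g):=\big\{f(0)\colon f\in\Un,\ f=g\text{ on }Z\big\},\qquad d(Z):=\sup_{g\in\Un}\diam\mathcal V(Z,g),\\
\delta(Z):=\max\big\{|\varphi(0)|\colon\varphi\in\Dir,\ \|\varphi\|\le1,\ \varphi=0\text{ on }Z\big\}.
\end{gather*}
For a sequence as in Corollary~\ref{CR_Lappan}, $\delta(Z)^2$ is the infimum in~(e).

\begin{theorem}\label{TH_region}
For every $Z\subset\UD$,
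\begin{equation}\label{EQ_two-sided}
\tfrac2{17}\,\delta(Z)^2\le d(Z)\le2\sqrt2\,\delta(Z).
\end{equation}
Moreover, $\mathcal V(Z,g)\supset\{w\colon|w|\le\delta(Z)^2/17\}$ for some starlike $g\in\Un$.

Both exponents in~\eqref{EQ_two-sided} are sharp. Namely, for any $\varepsilon\in(0,1)$ there exist finite sets $Z',Z''$ with $\delta(Z'),\delta(Z'')\in(0,\varepsilon)$ such that $d(Z')\ge2\delta(Z')$ and $d(Z'')\le\delta(Z'')^{2-\varepsilon}$.
\end{theorem}

Combined with the work of Richter and Sundberg, our construction yields one more consequence.

\begin{corollary}\label{CR_invariant}
Every closed subspace of~$\Dir$ invariant under multiplication by~$z$ is generated by a single function $f-g$ with $f,g\in\Un$.
\end{corollary}

\begin{remark}
Criterion~(e) in Corollary~\ref{CR_Lappan} is analytic rather than geometric. Its equivalence to~(d) goes back to Shapiro and Shields~\cite{SS}; another criterion for~(d) was found recently in~\cite{BEK}. Everything known about zero sets of~$\Dir$, see \cite{Carleson} and \cite[Chapter~4]{Primer}, now applies to~$\mathcal S$. For example, by~\cite{SS}, if
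$$\sum_n\frac1{|\log(1-|z_n|)|}<+\infty,$$
then (b) holds whatever the arguments of the points~$z_n$. By~\cite{NRS}, if the series diverges, then (a) fails for some choice of the arguments.
\end{remark}

A classical model for these results is the theorem of Ahlfors and Beurling~\cite{AB} that a plane domain carries a non-constant holomorphic function with finite Dirichlet integral if and only if it carries a univalent function which is not linear-fractional. Their theorem involves no interpolation conditions.

We close the Introduction with the idea of the proof. In general, one cannot start from the identity map or from any other map continuous in~$\overline\UD$ and add a smooth perturbation. Instead, we build the unperturbed map from the Dirichlet function itself. If $h=q\varphi$ solves a suitable extremal problem and $h_o$ is its outer factor, then
$$
G(z):=z\exp\Big(-\frac1{4\pi}\int_0^{2\pi}\frac{e^{i\theta}+z}{e^{i\theta}-z}\,|h(e^{i\theta})|^2\di\theta\Big)
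$$
turns out to be starlike, and $hh_o$ is a \textit{Lipschitz function of}~$G$, with an absolute constant. This is proved in Section~\ref{S_starlike}. Extremal functions in~$\Dir$ and the local Dirichlet integral, which we use, come from Richter and Sundberg~\cite{RS1,RS2}. The link with starlike maps and the Lipschitz estimate appear to be new.

\section{Self-maps of the disk and the Dirichlet space}\label{S_prelim}

Here we collect the standard facts needed later. For details we refer to \cite{Abate,Duren,Primer,Pommerenke}.

Let $f\colon\UD\to\UD$ be holomorphic and $\sigma\in\UC$. By the Julia\,--\,Wolff\,--\,Carath\'eodory Theorem, the quotient $(1-|f(r\sigma)|)/(1-r)$ stays bounded as $r\to1^-$ if and only if $f$ has an angular limit $f(\sigma)\in\UC$ and $(f(z)-f(\sigma))/(z-\sigma)$ has a finite angular limit~$f'(\sigma)$ at~$\sigma$. In this case
\begin{equation}\label{EQ_JWC}
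f'(\sigma)=\frac{f(\sigma)}{\sigma}\,\lim_{r\to1^-}\frac{1-|f(r\sigma)|}{1-r}.
\end{equation}

\begin{definition}
Such a point~$\sigma$ is a \textsl{regular contact point} of~$f$. It is a \textsl{boundary regular fixed point} if $f(\sigma)=\sigma$. If moreover $f'(\sigma)\le1$ and $f$ is not the identity, then $\sigma$ is the \textsl{Denjoy\,--\,Wolff point} of~$f$.
\end{definition}

Denote by $m$ the normalized arc length on~$\UC$ and by $\langle\cdot,\cdot\rangle$ the inner product of~$\Dir$. We have $\|h\|^2=\|h\|_{H^2}^2+D(h)$, where $D(h):=\frac1\pi\iint_\UD|h'|^2\di x\di y$. In particular,
\begin{equation}\label{EQ_norm}
\|f\|^2\le2\quad\text{for all }f\in\Un.
\end{equation}
Recall also that $\Dir\cap H^\infty$ is an algebra.

For $h(z)=\sum_{n\ge0}a_nz^n\in H^2$, we write $h_o$ for the outer factor of~$h$ and put
\begin{gather*}
A_h(z):=\int_\UC\frac{\zeta+z}{\zeta-z}\,|h(\zeta)|^2\di m(\zeta),\qquad U_h:=\re A_h,\\
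h_j(z):=\sum_{k\ge0}a_{k+j}z^k,\qquad X_h:=\sum_{j\ge1}|h_j|^2.
\end{gather*}
Since $(h(\zeta)-h(z))/(\zeta-z)=\sum_{j\ge1}h_j(z)\zeta^{j-1}$, the Poisson formula gives
\begin{equation}\label{EQ_X}
X_h(z)=\int_\UC\Big|\frac{h(\zeta)-h(z)}{\zeta-z}\Big|^2\di m(\zeta)=\frac{U_h(z)-|h(z)|^2}{1-|z|^2},\qquad z\in\UD.
\end{equation}

\begin{remark}\label{RM_inner}
If $u$ is obtained from~$h$ by dividing out an inner function, then $U_u=U_h$ and $|u|\ge|h|$, so that $X_u\le X_h$ by~\eqref{EQ_X}. As $r\to1^-$, the mean of $X_h$ over $|z|=r$ increases to $\sum n|a_n|^2=D(h)$. Hence $\|u\|\le\|h\|$.
\end{remark}

\begin{remark}\label{RM_contact}
If $\sigma$ is a regular contact point of a self-map~$f$, then $(f(z)-f(\sigma))/(z-\sigma)\in H^2$. Indeed, $U_f\le1$, so by~\eqref{EQ_X} the functions $(f(z)-f(r\sigma))/(z-r\sigma)$ stay bounded in~$H^2$ as $r\to1^-$.
\end{remark}

Now let $h\in\Dir$. The boundary function $\sum_{j\ge1}|h_j(\zeta)|^2$, which is the local Dirichlet integral of~\cite{RS1}, has integral $D(h)<+\infty$. Let $Y_h$ be its Poisson integral. Each $|h_j|^2$ is majorized by its own Poisson integral, and therefore
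\begin{equation}\label{EQ_XY}
X_h\le Y_h\quad\text{in }\UD.
\end{equation}
For $z\in\UD$, put $K_z(\zeta):=(1+\overline z\zeta)/(1-\overline z\zeta)=1+2\sum_{n\ge1}\overline z^{\,n}\zeta^n$. Multiplication by~$\zeta^n$ has norm $\sqrt{n+1}$ on~$\Dir$, so multiplication by~$K_z$ is bounded on~$\Dir$ and
\begin{equation}\label{EQ_series}
\langle h,K_zh\rangle=\|h\|^2+2\sum_{n\ge1}\langle h,\zeta^nh\rangle z^n.
\end{equation}

\begin{lemma}\label{LM_identity}
For any $h\in\Dir$ and $z\in\UD$,
$$\re\langle h,K_zh\rangle=\re\big(zA_h(z)\big)'+Y_h(z).$$
\end{lemma}
\begin{proof}
For $n\ge0$, the $n$-th Fourier coefficients of $|h|^2$ and of $\sum_{j\ge1}|h_j|^2$ on~$\UC$ are
$$
\alpha_n=\sum_{k\ge0}a_{k+n}\overline{a_k},\qquad \beta_n=\sum_{j\ge1}\sum_{k\ge j}a_{k+n}\overline{a_k}=\sum_{k\ge0}k\,a_{k+n}\overline{a_k}.
$$
Thus $\langle h,\zeta^nh\rangle=\sum_k(k+n+1)a_{k+n}\overline{a_k}=(n+1)\alpha_n+\beta_n$. It remains to compare~\eqref{EQ_series} with $A_h=\alpha_0+2\sum_{n\ge1}\alpha_nz^n$ and $Y_h=\re\big(\beta_0+2\sum_{n\ge1}\beta_nz^n\big)$.
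\end{proof}

\section{Starlike maps generated by Dirichlet functions}\label{S_starlike}

\begin{definition}
We call $h\in\Dir\setminus\{0\}$ \textsl{admissible} if $\re\langle h,K_zh\rangle\le1$ for all $z\in\UD$.
\end{definition}

\begin{remark}\label{RM_extremal}
If $h$ is admissible, then so is $\sqrt t\,h$ for $0<t\le1$. By~\eqref{EQ_series}, every \textsl{extremal function}, i.e., every $h\in\Dir$ with $\|h\|=1$ and $h\perp z^nh$ for all $n\ge1$, is admissible. The function $z\mapsto\langle h,K_zh\rangle$ is a Sarason function in the sense of~\cite{AHMR}. The bound $|h|\le1$ obtained below is known, see \cite{RS2,AHMR}.
\end{remark}

\begin{proposition}\label{PR_exist}
For every $\varphi\in\Dir\setminus\{0\}$ there exists an outer function~$q$ with $|q|\le1$ such that $q\varphi$ is admissible.
\end{proposition}
\begin{proof}
Consider $J(q):=\|q\varphi\|^2-2\log|q(0)|\in[0,+\infty]$ on the closed unit ball of~$H^\infty$. With respect to locally uniform convergence, the ball is compact and $J$ is lower semicontinuous. Since $J(1)<+\infty$, the minimum of~$J$ is finite and is attained at some~$q$. This function is outer, because otherwise $J(q_o)<J(q)$ by Remark~\ref{RM_inner}.

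Put $h:=q\varphi$ and fix $z\in\UD$. Since $\re K_z>0$, the function $qe^{-\varepsilon K_z}$ lies in the ball for every $\varepsilon>0$. Since $K_z(0)=1$,
$$
0\le J\big(qe^{-\varepsilon K_z}\big)-J(q)=2\varepsilon\big(1-\re\langle h,K_zh\rangle\big)+O(\varepsilon^2)\quad\text{as }\varepsilon\to0^+.
$$
Hence $h$ is admissible.
\end{proof}

For the rest of this section $h$ is admissible, and we write $A,U,Y$ for $A_h,U_h,Y_h$. Define
\begin{equation}\label{EQ_GH}
G(z):=ze^{-A(z)/2},\qquad H:=hh_o,\qquad f_\lambda:=G+\lambda H.
\end{equation}
The following proposition is the key to all our results.

\begin{proposition}\label{PR_Lipschitz}
We have $|h_o|\le1$. The function $G$ is univalent and starlike, and
\begin{equation}\label{EQ_Lipschitz}
|H(z_1)-H(z_2)|\le L\,|G(z_1)-G(z_2)|\quad\text{for all }z_1,z_2\in\UD,
\end{equation}
where $L:=\sqrt{104e}<17$. Moreover, $f_\lambda\in\Un$ whenever $|\lambda|\le1/17$.
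\end{proposition}

We begin with a differential inequality.

\begin{lemma}\label{LM_diff}
In $\UD$ we have $|UH'-HA'|\le4UY$.
\end{lemma}
\begin{proof}
Write $s:=1-|z|^2$. Suppose that $W$ is holomorphic in~$\UD$ with values in a Hilbert space, and that $\|W\|^2\le Q$ with $Q$ harmonic. Then
\begin{equation}\label{EQ_Parseval}
\|W(z)\|^2+s^2\|W'(z)\|^2\le Q(z),\qquad z\in\UD.
\end{equation}
For $z=0$ this follows from Parseval's identity on the circles $|\zeta|=r<1$. The general case follows by composing with an automorphism of~$\UD$.

Let $u$ be either $h$ or~$h_o$, and put $X:=X_u$. By~\eqref{EQ_X}, Remark~\ref{RM_inner} and~\eqref{EQ_XY},
\begin{equation}\label{EQ_split}
U=|u|^2+sX,\qquad X\le Y.
\end{equation}
Moreover, $X=\|W\|^2$ for the holomorphic $\ell^2$-valued function $W:=(u_j)_{j\ge1}$. Applying~\eqref{EQ_Parseval} to the pairs $(u,U)$ and $(W,Y)$, we get
$$
s|u'|\le\sqrt{sX},\qquad s\|W'\|\le\sqrt{Y-X}.
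$$
Therefore, with $\partial:=\partial/\partial z$,
$$
|\partial(sX)|=\big|-\overline zX+s\langle W',W\rangle_{\ell^2}\big|\le X+\sqrt{X(Y-X)}\le\tfrac32Y.
$$
Differentiating the identity in~\eqref{EQ_split} gives $\frac12A'=\overline uu'+\partial(sX)$, and hence
$$
Uu'-\tfrac12uA'=sXu'-u\,\partial(sX).
$$
By the Cauchy\,--\,Schwarz inequality and~\eqref{EQ_split},
$$
\big|Uu'-\tfrac12uA'\big|\le Y\big(\sqrt{sX}+\tfrac32|u|\big)\le2Y\sqrt U.
$$
Finally,
$$UH'-HA'=h_o\big(Uh'-\tfrac12hA'\big)+h\big(Uh_o'-\tfrac12h_oA'\big),$$
and $|h|,|h_o|\le\sqrt U$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PR_Lipschitz}]
By Lemma~\ref{LM_identity}, admissibility means that
\begin{equation}\label{EQ_adm}
\re(zA)'+Y\le1.
\end{equation}
In particular $\re(zA)'\le1$. Since $A(z)$ is the mean of $(zA)'$ over the segment $[0,z]$, we obtain
\begin{equation}\label{EQ_U}
|H|\le|h_o|^2\le U\le1,\qquad U>0.
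\end{equation}
Put $P:=zG'/G=1-\frac12zA'$ and $p:=\re P$. By~\eqref{EQ_adm},
\begin{equation}\label{EQ_p}
2p=2+U-\re(zA)'\ge1+U+Y.
\end{equation}
Thus $p>1/2$, so $G$ is univalent and starlike. Put $R:=H/U$. By~\eqref{EQ_U}, Lemma~\ref{LM_diff} and~\eqref{EQ_p},
\begin{equation}\label{EQ_R}
|R|\le1,\qquad|H'-RA'|\le4Y\le8p.
\end{equation}

Fix $r\in(0,1)$ and let $\Omega:=G(\{z\colon|z|<r\})\subset\{w\colon|w|<r\}$. We are going to extend $\Phi:=H\circ G^{-1}$ from~$\overline\Omega$ to a Lipschitz function in the disk $|w|\le r$.

First we estimate $\Phi'$ in~$\Omega$. Since $p>1/2$ and $P(0)=1$, the Schwarz Lemma applies to $(1-P)/P$ and gives $|A'|=2|1-P|/|z|\le2|P|$. Hence $|H'|\le10|P|$ by~\eqref{EQ_R}. On the other hand, $|G'|=e^{-U/2}|P|\ge e^{-1/2}|P|$. Therefore
\begin{equation}\label{EQ_inside}
|\Phi'|\le10\sqrt e\quad\text{in }\Omega.
\end{equation}

Next we consider the circle $z=re^{i\theta}$ and regard $U$, $V:=\im A$, $R$ and~$p$ as functions of~$\theta$. The curve $\partial\Omega$ is given by
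$$
G(re^{i\theta})=re^{-U(\theta)/2}e^{i\psi(\theta)},\qquad\psi(\theta):=\theta-\tfrac12V(\theta),
$$
where $\partial_\theta V=\re(zA')=2(1-p)$ and $\partial_\theta\psi=p$. In particular, $\psi$ induces a diffeomorphism of the circle. Since $\partial_\theta U=izA'-i\,\partial_\theta V$, we have
$$
U\,\partial_\theta R=\partial_\theta H-R\,\partial_\theta U=iz(H'-RA')+iR\,\partial_\theta V.
$$
Using~\eqref{EQ_R} and $|1-p|\le p$, we arrive at
\begin{equation}\label{EQ_angle}
U\,|\partial_\theta R|\le10\,\partial_\theta\psi.
\end{equation}

Now define $\Phi$ on the rest of the disk $|w|\le r$ by
$$
\Phi\big(\rho e^{i\psi(\theta)}\big):=2R(\theta)\log\frac r\rho,\qquad re^{-U(\theta)/2}\le\rho\le r.
$$
On $\partial\Omega$ this equals $RU=H$, so the extension is continuous. Off~$\Omega$ we have $0\le2\log(r/\rho)\le U(\theta)$ and $\rho\ge re^{-1/2}$. Hence, in the polar coordinates $(\rho,\psi)$, inequalities~\eqref{EQ_R} and~\eqref{EQ_angle} give
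$$
\Big|\frac{\partial\Phi}{\partial\rho}\Big|\le\frac2\rho\le\frac{2\sqrt e}r,\qquad
\frac1\rho\Big|\frac{\partial\Phi}{\partial\psi}\Big|\le\frac{U|\partial_\theta R|}{\rho\,\partial_\theta\psi}\le\frac{10\sqrt e}r.
$$
Together with~\eqref{EQ_inside}, this shows that the differential of~$\Phi$ has norm at most $L/r$ off the analytic Jordan curve~$\partial\Omega$. A line segment meets this curve in finitely many points. Integrating along segments, we see that $\Phi$ is $(L/r)$-Lipschitz in the disk $|w|\le r$. Letting $r\to1^-$ proves~\eqref{EQ_Lipschitz}.

If $|\lambda|\le1/17$, then $|\lambda|L<1$, and $f_\lambda$ is injective by~\eqref{EQ_Lipschitz}. Finally, $|f_\lambda|<e^{-U/2}+U/17\le1$ by~\eqref{EQ_U}. Here the last inequality holds for $U=0$ and $U=1$, and so on $[0,1]$ by convexity.
\end{proof}

We also need to know how the maps $f_\lambda$ behave on the boundary.

\begin{proposition}\label{PR_boundary}
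Let $\sigma\in\UC$ and $|\lambda|\le1/17$.
\begin{itemize}
\item[(i)] If $h$ has angular limit~$0$ at~$\sigma$, then $f_\lambda$ has an angular limit at~$\sigma$, which does not depend on~$\lambda$.
\item[(ii)] If $h(z)/(z-\sigma)\in H^2$, then $A$ has a finite radial limit $A(\sigma)$, the point~$\sigma$ is a regular contact point of~$f_\lambda$, and
$$
f_\lambda(\sigma)=\sigma e^{-A(\sigma)/2},\qquad f_\lambda'(\sigma)=e^{-A(\sigma)/2}\big(1+I(\sigma)\big),
$$
where $I(\sigma):=\int_\UC|h(\zeta)|^2|\zeta-\sigma|^{-2}\di m(\zeta)$.
\end{itemize}
\end{proposition}
\begin{proof}
A starlike function has a radial limit at every point of~$\UC$, see \cite[\S3.6]{Pommerenke}. Since $G$ is bounded, these are finite angular limits by Lindel\"of's Theorem. As $|H|\le|h|$, this proves~(i).

In case~(ii) we have $I(\sigma)<+\infty$. Since $|\zeta-r\sigma|^2\ge r|\zeta-\sigma|^2$ for $\zeta\in\UC$, dominated convergence shows that $A(r\sigma)$ has a finite limit and that $U(r\sigma)/(1-r)\to2I(\sigma)$ as $r\to1^-$. Therefore
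$$
\frac{1-|G(r\sigma)|}{1-r}=\frac{1-re^{-U(r\sigma)/2}}{1-r}\longrightarrow1+I(\sigma).
$$
The function $h_o(z)/(z-\sigma)$ belongs to~$H^2$, so it is $o\big((1-|z|)^{-1/2}\big)$. Hence $|H(r\sigma)|\le|h_o(r\sigma)|^2=o(1-r)$, and the above limit does not change when $G$ is replaced by~$f_\lambda$. Now (ii) follows from~\eqref{EQ_JWC}.
\end{proof}

\section{Proof of the main results}\label{S_proof}

\begin{proof}[Proof of Theorem~\ref{TH_main}]
In~(i) we may suppose that $\varphi\ne0$. By Proposition~\ref{PR_exist}, there is a bounded outer function~$q_1$ such that $h:=q_1\varphi$ is admissible. Let $G$ and~$H$ be given by~\eqref{EQ_GH}. By Proposition~\ref{PR_Lipschitz}, $q:=q_1h_o/17$ is a bounded outer function, $g:=G$ is starlike, and $g+\lambda q\varphi=G+\lambda H/17\in\Un$ for all $\lambda\in\overline\UD$. It remains to put $f:=g+q\varphi$.

To prove~(ii), put $u:=z/(f-f(0))$ and $v:=z/(g-g(0))$. By the Area Theorem $u\in\Dir$, and by Koebe's growth estimate $u$ is bounded. Univalent functions belong to $H^p$ for $p<1/2$, so $1/u\in H^p$ for such~$p$. Hence $u$ is outer. The same is true of~$v$. Thus $q:=uv$ is a bounded outer function, and
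$$
q\,(f-g)=\big(f(0)-g(0)\big)uv+z(v-u)\in\Dir.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR_Lappan}]
The implications (b)$\Rightarrow$(a)$\Rightarrow$(c) are clear.

Suppose that (d) holds, with $\varphi\in\Dir\setminus\{0\}$ vanishing on~$Z$. Let $B$ be the Blaschke product with zeros~$z_n$. By Remark~\ref{RM_inner}, $B\varphi_o\in\Dir$. Apply Theorem~\ref{TH_main}(i) to $z^2B\varphi_o$. Then $f-g$ has a double zero at the origin, simple zeros on~$Z$, and no other zeros. Hence the functions $f/g'(0)$ and $g/g'(0)$ satisfy~(b).

The ratio of Gram determinants in~(e) is the squared distance in~$\Dir$ from $k(\cdot,0)=1$ to the span of $k(\cdot,z_1),\dots,k(\cdot,z_n)$. So the infimum is the squared norm of the projection of~$1$ onto $\{\varphi\in\Dir\colon\varphi=0\text{ on }Z\}$, which is $\delta(Z)^2$. Since $0\notin Z$, any zero at the origin can be divided out. Thus (d)$\Leftrightarrow$(e).

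It remains to prove (c)$\Rightarrow$(d). Let $f$ be meromorphic in~$\UD$, with
$$
M:=\frac1\pi\iint_\UD(f^\#)^2\di x\di y<+\infty,\qquad f^\#:=\frac{|f'|}{1+|f|^2}.
$$
For $r<1$ write $f_r(z):=f(rz)=a_r(z)/b_r(z)$, where $a_r,b_r$ are holomorphic and have no common zeros in a neighbourhood of~$\overline\UD$. Dividing both by an outer function, which is holomorphic across~$\UC$, we may assume that $w_r:=|a_r|^2+|b_r|^2$ equals~$1$ on~$\UC$. Then $w_r\le1$ in~$\UD$, and $w_r$ and $\log w_r$ have the same normal derivative on~$\UC$. Moreover, $\Delta w_r=4(|a_r'|^2+|b_r'|^2)$ and $\Delta\log w_r=4(f_r^\#)^2$. Green's formula therefore gives
$$
D(a_r)+D(b_r)\le M,\qquad-\log w_r(0)=\frac2\pi\iint_{|z|<r}(f^\#)^2\log\frac r{|z|}\di x\di y.
$$
The last integral is bounded as $r\to1^-$. Along a sequence $r\to1^-$, the pairs $(a_r,b_r)$ thus converge locally uniformly to a pair $(a,b)\ne(0,0)$ of functions in $\Dir\cap H^\infty$ with $a=fb$. In particular $b\ne0$.

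Let $(\tilde a,\tilde b)$ be such a pair for the second function~$g$ in~(c). Then
$$\varphi:=a\tilde b-\tilde ab=b\tilde b\,(f-g)$$
belongs to $\Dir\setminus\{0\}$. It vanishes wherever $f=g$, including at common poles, where $b=\tilde b=0$. This proves~(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_boundary}]
Obviously (b)$\Rightarrow$(a). If $f,g$ are as in~(a), then $\varphi:=f-g$ satisfies~(c) by~\eqref{EQ_norm} and Remark~\ref{RM_contact}.

Suppose that (c) holds. Replacing $\varphi$ by $(1-z^2)\varphi$, we may assume that $\pm1\in F$. Let $h=q\varphi$ be given by Proposition~\ref{PR_exist}. Since $q$ is bounded, $h$ has all the properties listed in~(c). For $0<t\le1$, apply Propositions~\ref{PR_Lipschitz} and~\ref{PR_boundary} to the admissible function $\sqrt t\,h$. With $A$, $H$ and~$I$ corresponding to~$h$, we find that
$$
G_t:=ze^{-tA/2}\qquad\text{and}\qquad\widetilde G_t:=G_t+tH/17
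$$
are distinct elements of~$\Un$ that agree on $(Z,E,F)$. Moreover,
$$
G_t(\pm1)=\pm e^{-tA(\pm1)/2}\to\pm1,\qquad|G_t'(\pm1)|=1+tI(\pm1)\to1\qquad\text{as }t\to0^+.
$$
Hence for small~$t$ there are automorphisms $\ell_t$ of~$\UD$, tending to the identity, such that $\ell_t\circ G_t$ fixes $1$ and~$-1$. The product of the angular derivatives of $\ell_t\circ G_t$ at these two points tends to~$1$. Fix $t$ for which it is less than~$e^T$.

The automorphisms of~$\UD$ fixing $\pm1$ have derivatives $c$ at~$-1$ and $1/c$ at~$1$, where $c>0$ is arbitrary. Composing $\ell_t$ with one of them, we obtain an automorphism~$\ell$ such that $g:=\ell\circ G_t$ fixes $\pm1$, $g'(-1)=e^T$ and $g'(1)<1$. Thus $g\in\Un(T)$. The map $f:=\ell\circ\widetilde G_t\ne g$ agrees with~$g$ on $(Z,E,F)$. Since $\pm1\in F$, we also have $f\in\Un(T)$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_region}]
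If $f,g\in\Un$ coincide on~$Z$, then $\|f-g\|\le2\sqrt2$ by~\eqref{EQ_norm}. This gives the right inequality in~\eqref{EQ_two-sided}.

For the left one we may suppose that $\delta(Z)>0$. Let $h$ be the normalized projection of~$1$ onto the space $\mathcal M$ of all Dirichlet functions vanishing on~$Z$. Then $h(0)=\delta(Z)$, and $h$ is orthogonal to every element of~$\mathcal M$ vanishing at the origin. In particular, $h$ is an extremal function, and so it is admissible. By Proposition~\ref{PR_Lipschitz}, for $|\lambda|\le1/17$ the maps $f_\lambda$ belong to~$\Un$ and coincide with~$G$ on~$Z$. Since $f_\lambda(0)=\lambda H(0)$ and $|H(0)|\ge|h(0)|^2$, the set $\mathcal V(Z,G)$ contains the disk $|w|\le\delta(Z)^2/17$.

We turn to sharpness. Let $Z':=\{x\}$, where $0<x<\varepsilon$. Since $\|\cdot\|_{H^2}\le\|\cdot\|$, we have $0<\delta(Z')\le x$. The automorphisms $\pm(z-x)/(1-xz)$ coincide on~$Z'$, so $d(Z')\ge2x\ge2\delta(Z')$.

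Next let $Z_N:=\{z\colon z^N=1/2\}$. The test function $1-2z^N$ shows that
\begin{equation}\label{EQ_deltaN}
\delta(Z_N)^2\ge\frac1{4N+5}.
\end{equation}
For $f$ univalent in~$\UD$, the function $b_f:=\log(f'/f'(0))$, $b_f(0)=0$, satisfies $(1-|z|^2)|b_f'(z)|\le6$. Hence, by Green's formula, for $0<r<1$,
\begin{equation}\label{EQ_Bloch}
\int_\UC|b_f(r\zeta)|^2\di m(\zeta)=\frac2\pi\iint_{|z|<r}|b_f'|^2\log\frac r{|z|}\di x\di y\le36\log\frac1{1-r^2}.
\end{equation}

Take $r:=2^{-1/N}$, so that $1-r^2\ge3/(4N)$, and let $f,g\in\Un$ coincide on~$Z_N$. On the circle $|z|=r$ we have $|b_f'|,|b_g'|\le8N$. Each point~$z$ of this circle is joined to~$Z_N$ by an arc of length at most~$\pi/N$. Integrating along this arc and using $|f'(0)|,|g'(0)|\le1$, we get
$$
|f(z)-g(z)|\le\frac{\pi e^{8\pi}}N\big(|f'(z)|+|g'(z)|\big)\le\frac CN\,e^{|b_f(z)|+|b_g(z)|},
$$
where $C:=2\pi e^{8\pi}$. Since $\log|f-g|$ is subharmonic, \eqref{EQ_Bloch} and the Cauchy\,--\,Schwarz inequality yield
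$$
d(Z_N)\le\frac CN\exp\big(12\sqrt{\log(2N)}\,\big).
$$
By~\eqref{EQ_two-sided}, this forces $\delta(Z_N)\to0$. In view of~\eqref{EQ_deltaN}, $Z'':=Z_N$ has the required properties for all large~$N$.
\end{proof}

\begin{remark}\label{RM_factor}
By~\eqref{EQ_Bloch}, if $\varphi$ is a difference of two univalent functions, then the mean of $\log|\varphi'|$ over $|z|=r$ is at most $C_\varphi+12\sqrt{-\log(1-r^2)}$. Let $N_k:=2^{2^k}$. The function $\varphi(z):=\sum_{k\ge1}k^{-1}N_k^{-1/2}z^{N_k}$ belongs to~$\Dir$. For large~$k$, the $k$-th term of~$\varphi'$ dominates on the circle $|z|=1-1/N_k$, and $|\varphi'|\ge N_k^{1/2}/(4k)$ there. So $\varphi$ is not such a difference, and the factor~$q$ in Theorem~\ref{TH_main}(i) is necessary.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{CR_invariant}]
Denote by $[\varphi]$ the smallest closed invariant subspace containing $\varphi\in\Dir$. We use three known results, see \cite{Richter,RS2} and \cite[Chapter~8]{Primer}:
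\begin{itemize}
\item[(1)] every non-zero closed invariant subspace equals $[h]$ for some extremal function~$h$;
\item[(2)] if $\varphi=\Theta\varphi_o\in\Dir$ with $\Theta$ inner, then $[\varphi]=[\varphi_o]\cap\Theta H^2$;
\item[(3)] if $u$ is outer and $u,u^2\in\Dir$, then $[u^2]=[u]$.
\end{itemize}
The zero subspace is generated by $f-f$. Any other one equals $[h]$ with $h=\Theta h_o$ extremal, and hence admissible. Then $h,h_o\in\Dir\cap H^\infty$ and $H=\Theta h_o^2$. By (2) and~(3),
$$[H]=[h_o^2]\cap\Theta H^2=[h_o]\cap\Theta H^2=[h].$$
Finally, $H/17=f_{1/17}-f_0$ is a difference of two elements of~$\Un$ by Proposition~\ref{PR_Lipschitz}.
\end{proof}

\end{document}
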